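# When Is Inference after Propensity Score Matching without Replacement Valid?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In applied work, a matched design usually means fitting a logistic propensity score, pairing treated and control units on the fitted score without replacement, often within a caliper, and analyzing the pairs as if they were randomized. To our knowledge, no limit distribution has been established for this procedure. We derive one for any fixed number of covariates and four standard matching algorithms. The logistic model is assumed correct and is fitted by ordinary maximum likelihood on the same sample, with no discretization or sample splitting. First, the imbalance of every bounded function of the covariates is the sum of an asymptotically Gaussian term and a bias caused by the score gaps within pairs. Second, we determine the size of these gaps. They are negligible for all four algorithms if the propensity score stays below $1/2$. If it crosses $1/2$, they are root-$n$ negligible exactly when the caliper is $o(n^{-1/2})$ for greedy matching from the largest score, $o(n^{-1/3})$ for optimal matching, $o(n^{-1/4})$ for greedy matching in random order, and $o(n^{-1/6})$ for matching the closest pair first. Finally, within these ranges, the paired Wald interval for the average effect in the matched sample and the paired randomization test are asymptotically valid, and we give closed-form variance corrections. Outside these ranges both fail for a linear outcome.

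## 1 Introduction

Pair matching is attractive because the comparison groups are fixed before outcomes are seen, and because the analysis that follows is a comparison of paired means. With more than a few covariates, the pairs are usually formed on an estimated propensity score (Rosenbaum and Rubin, 1983, 1985). The analyst fits a logistic regression, pairs treated units with distinct controls whose fitted scores are close, and drops units that have no partner within a tolerance called the caliper. A paired interval or a paired randomization test is then reported.

Two features make this procedure hard to analyze. First, the score is fitted on the data being matched. A change of order $n^{-1/2}$ in the coefficients moves a typical unit past about $\sqrt n$ others in the ranking, so the matching at the fitted coefficients cannot be treated as a small perturbation of the matching at the true ones. Second, controls run out wherever the propensity score exceeds $1/2$. What happens near such a region depends on the caliper and on the order in which pairs are formed.

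Existing theory covers neighboring problems. Jin (2026) shows that optimal matching on the covariates, with quadratic cost, supports unadjusted inference with up to three continuous covariates and can fail with four. That paper suggests dimension reduction as one remedy. For the standard reduction, the propensity score, Abadie and Imbens (2016) obtain a limit distribution when controls are reused and the fitted coefficients are rounded to a grid of mesh proportional to $n^{-1/2}$. Without replacement, Sävje (2022) shows that propensity scores above $1/2$ can make matching inconsistent. Guo and Rothenhäusler (2023, Remark 3) raise calipers as a possible repair and leave their scaling open.

In this paper, we analyze matching without replacement on the exact maximum likelihood score. The number of covariates is arbitrary but fixed, all but one of them may be discrete, and the propensity score may exceed $1/2$.

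### 1.1 Preview of results

Our first result describes covariate balance. For every bounded measurable $g$, Theorem 1 gives

$$
\frac1{\sqrt n}\sum_{\text{pairs }(i,j)}\{g(X_i)-g(X_j)\}-r_n(g)\ \Rightarrow\ N(0,v_g).
$$

The variance $v_g$ is explicit and is the same for all four algorithms. The term $r_n(g)$ is the imbalance in the conditional mean of $g$ given the score. For smooth conditional means, it is controlled by the score gaps within pairs.

Our second result gives the order of these gaps. If propensity scores stay below $1/2$, their sum is $O_P(\log n)$, with or without a caliper (Theorem 2). If the scores cross $1/2$, a caliper $\delta$ leaves an average gap of order $\delta^\kappa$, up to root-$n$ negligible terms, and the gaps do not cancel (Theorem 3). The exponent depends on the algorithm.

| Algorithm | Exponent $\kappa$ | Root-$n$ negligible if and only if |
|---|---|---|
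| Largest-first | $1$ | $\delta=o(n^{-1/2})$ |
| Optimal | $3/2$ | $\delta=o(n^{-1/3})$ |
| Random-order | $2$ | $\delta=o(n^{-1/4})$ |
| Closest-first | $3$ | $\delta=o(n^{-1/6})$ |

*Table 1: The caliper boundary when propensity scores cross $1/2$.*

Sections 3 and 4 draw the consequences for inference. When the gaps are negligible, the usual paired interval is valid for the average effect in the matched sample, and the paired randomization test is valid for the sharp null. For the population average treatment effect on the treated (ATT), the usual interval can undercover, and a corrected interval has exact asymptotic coverage. None of these procedures fits an outcome model. Section 5 discusses related work.

### 1.2 Problem setup and notations

We observe $n$ i.i.d. copies of $(X,Z,Y)$, with covariates $X\in\mathbb R^d$ for a fixed $d\ge2$, a binary treatment $Z$, and an outcome $Y$. Write $X=(X^{(1)},V)$ with $X^{(1)}$ scalar. Let $\bar X=(1,X^\top)^\top$, $\Lambda(s)=1/(1+e^{-s})$, and $S_\theta=\theta^\top\bar X$.

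**Assumption 1.** We have $Y=Y(Z)$ and $\{Y(0),Y(1)\}\perp Z\mid X$. The vector $X$ is bounded, and $e(X)=\mathbb P(Z=1\mid X)=\Lambda(S)$, where $S=S_{\theta_0}$. The covariate $X^{(1)}$ has a Lebesgue density conditional on $V$ and a nonzero coefficient $\theta_0^{(1)}$. The matrix $\mathbb E\operatorname{Cov}(V\mid S)$ is nonsingular.

The last condition says that no nontrivial linear combination of $V$ is a function of the score. Assumption 1 makes $\mathcal I=\mathbb E[e(1-e)\bar X\bar X^\top]$ nonsingular, where $e=e(X)$. The maximum likelihood estimator $\hat\theta$ therefore exists with probability tending to one, and

$$
\sqrt n(\hat\theta-\theta_0)=\mathcal I^{-1}n^{-1/2}\sum_i\{Z_i-e(X_i)\}\bar X_i+o_P(1).\tag{1}
$$

We match on the fitted logit $\hat S_i=\hat\theta^\top\bar X_i$ and write $\hat e_i=\Lambda(\hat S_i)$. A treated unit $i$ and a control $j$ are *admissible* if their *gap* $|\hat S_i-\hat S_j|$ is at most $\delta$. The caliper $\delta=\delta_n\in(0,\infty]$ is deterministic, and we assume throughout that $n\delta/\log n\to\infty$. We study four algorithms.

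- **Largest-first.** Visit the treated units in decreasing order of score. Give each the nearest unused control if that pair is admissible, and otherwise drop it. This is the default order in MatchIt (Ho et al., 2011).
- **Random-order.** Do the same in increasing order of $\xi_i$, where $\xi_1,\dots,\xi_n$ are i.i.d. uniform on $[0,1]$ and independent of the data.
- **Closest-first.** Repeatedly form the admissible pair of unused units with the smallest gap.
- **Optimal.** Maximize the number of admissible pairs, and subject to that, minimize the sum of the gaps.

The first three algorithms break ties by index. For the last, we break ties by minimizing $\sum2^{-i}$ over the matched units, and we pair the selected treated and control units in sorted order. Sorted pairing minimizes both the sum and the maximum of the gaps, so it is admissible and optimal.

Let $\mathcal M$ be the set of pairs $(i,j)$, with the treated unit listed first, and let $m=|\mathcal M|$. Put $A_i=1$ for a matched treated unit, $A_i=-1$ for a matched control, and $A_i=0$ otherwise.

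**Notations.** Define

$$
h(s)=\min\{\Lambda(s),1-\Lambda(s)\},\qquad \omega(s)=\frac{h(s)}{\Lambda(s)\{1-\Lambda(s)\}},\qquad \pi=\mathbb E\,h(S).
$$

Inside expectations, $h$ and $\omega$ are evaluated at $S$. For bounded measurable $g$, let $g_\theta(s)=\mathbb E[g(X)\mid S_\theta=s]$, in a version that is jointly measurable and bounded by $\|g\|_\infty$. Let $g^\circ=g(X)-g_{\theta_0}(S)$. We write $\mathbb G_nb=n^{-1/2}\sum_i\{b(X_i,Z_i)-\mathbb Eb\}$. Positive constants $c,C$ are free of $n$ and can differ between occurrences.

## 2 Balance from matching on the fitted score

We measure balance by $B_n(g)$, and isolate the part $r_n(g)$ that is due to the gaps:

$$
B_n(g)=\frac1{\sqrt n}\sum_{(i,j)\in\mathcal M}\{g(X_i)-g(X_j)\},\qquad
r_n(g)=\frac1{\sqrt n}\sum_{(i,j)\in\mathcal M}\{g_{\hat\theta}(\hat S_i)-g_{\hat\theta}(\hat S_j)\}.
$$

### 2.1 A Gaussian limit in every dimension

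Define

$$
c_g=\mathbb E[h\,g^\circ\bar X],\qquad
\psi_g=(Z-e)\{\omega(S)g^\circ-c_g^\top\mathcal I^{-1}\bar X\},\qquad
s_g^2=\mathbb E[h(2-\omega)(g^\circ)^2].
$$

**Theorem 1 (Balance).** *Suppose Assumption 1 holds, and either $e(X)\le1/2-\eta$ for some $\eta>0$, or $\delta\to0$. For each of the four algorithms, $m/n\to\pi$ in probability, and every bounded measurable $g$ satisfies*

$$
B_n(g)=r_n(g)+\mathbb G_n\psi_g+T_n(g).\tag{2}
$$

*Here, for every bounded measurable $b$, the pair $(T_n(g),\mathbb G_nb)$ converges weakly to independent centered normal variables with variances $s_g^2$ and $\operatorname{Var}b(X,Z)$. In particular,*

$$
B_n(g)-r_n(g)\Rightarrow N(0,v_g),\qquad v_g=2\,\mathbb E[h(g^\circ)^2]-c_g^\top\mathcal I^{-1}c_g.\tag{3}
$$

The proof is in Appendix A. No smoothness of $g$ is required. The factor $(Z-e)\omega(S)$ in $\psi_g$ is the signed matching weight of Li and Greene (2013), and $T_n(g)$ is the additional noise from keeping or dropping whole units. The subtracted term in (3) is the gain from fitting the score.

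We now outline the argument. If $\theta$ were fixed and correct, the covariates would be independent given the scores and treatments, and a conditional central limit theorem would apply. The obstacle is that $\hat\theta$ depends on those covariates.

We therefore hold out a large but fixed number of units. This changes the matched set by a bounded number of elements. At the same time, the held-out units randomize $\hat\theta$: in total variation, it is close to the solution of the remaining likelihood equation with independent smooth noise added. That solution has an explicit density. After a change of measure, we can treat $\theta$ as fixed and correct, at the price of conditioning the gradient of the log-likelihood to be of order one. A local limit lemma shows that this conditioning does not affect $T_n(g)$. The held-out units and the noise appear only in the proof.

### 2.2 Score gaps when controls are abundant

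Define the total absolute gap and the total signed gap by

$$
\Delta_n=\sum_{(i,j)\in\mathcal M}|\hat S_i-\hat S_j|,\qquad D_n=\sum_{(i,j)\in\mathcal M}(\hat S_i-\hat S_j).
$$

**Theorem 2.** *Suppose Assumption 1 holds and $e(X)\le1/2-\eta$ for some $\eta>0$. For each algorithm, with probability tending to one, every real number lies between the two scores of at most $C\log n$ pairs, and at most $C(1+1/\delta)\log n$ treated units are unmatched. Consequently $\Delta_n=O_P(\log n)$. If the total variation of $g_\theta$ is bounded uniformly for $\theta$ near $\theta_0$, then $r_n(g)=O_P(n^{-1/2}\log n)$.*

The proof is in Appendix A.3. It allows $\delta=\infty$, and it allows the density of the score to vanish, as it typically does at the ends of its support.

### 2.3 The caliper boundary when scores cross 1/2

**Assumption 2.** For $\theta$ near $\theta_0$, the score $S_\theta$ has a density $f_\theta(s)$ that is jointly continuous in $\theta$ and $s\in\mathbb R$. The density $f=f_{\theta_0}$ satisfies $f(0)>0$.

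**Theorem 3 (Sharp caliper rates).** *Suppose Assumptions 1 and 2 hold and $\delta\to0$. Let $\kappa$ be the exponent of the algorithm in Table 1. Then*

$$
\Delta_n=O_P(n\delta^\kappa+n^{2/5}\log n).
$$

*If $\liminf_n\sqrt n\,\delta^\kappa>0$, then $\mathbb P(D_n\ge c\,n\delta^\kappa)\to1$ for some $c>0$. Hence each of $\Delta_n$ and $D_n$ is $o_P(\sqrt n)$ if and only if $\sqrt n\,\delta^\kappa\to0$.*

The proof is in Appendix B. Informally, the exponents come from four different mechanisms.

- Under largest-first matching, treated units in the region $e>1/2$ use up the controls below them as fast as the caliper permits. A positive fraction of all pairs has a gap of order $\delta$.
- Optimal matching gains extra pairs by stretching the pairs in a window of width $\sqrt\delta$ around $e=1/2$.
- Under random-order matching, the exhausted region has a moving edge. Gaps of order $\delta$ arise for the treated units that arrive within $\delta$ of that edge.
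- Under closest-first matching, gaps of order $\delta$ mainly join surplus units on the two sides of $e=1/2$. There are about $n\delta^2$ such units within reach.

## 3 Wald-type inference from the matched pairs

Let $R_{ij}=Y_i-Y_j$. The usual estimator and its paired variance estimator are

$$
\hat\tau=\frac1m\sum_{(i,j)\in\mathcal M}R_{ij},\qquad \hat V=\frac1{m-1}\sum_{(i,j)\in\mathcal M}(R_{ij}-\hat\tau)^2 .
$$

The Wald interval *based on* a variance estimator $\tilde V$ is $\hat\tau\pm z_{1-\alpha/2}(\tilde V/m)^{1/2}$. Let $\mu_z(x)$ and $\sigma_z^2(x)$ be the conditional mean and variance of $Y(z)$, and let $\tau=\mu_1-\mu_0$.

**Assumption 3.** The moments $\mathbb E[Y(z)^4\mid X]$ are bounded, $\mathbb E[\sigma_0^2+\sigma_1^2]>0$, and one of the following holds.

- (a) We have $e(X)\le1/2-\eta$ for some $\eta>0$. For $g\in\{\mu_0,\mu_1\}$, the total variation of $g_\theta$ is bounded uniformly for $\theta$ near $\theta_0$.
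- (b) Assumption 2 holds and $\sqrt n\,\delta^\kappa\to0$. For $g\in\{\mu_0,\mu_1\}$, the function $g_\theta$ is Lipschitz uniformly for $\theta$ near $\theta_0$.

Abadie and Imbens (2016) use a Lipschitz condition of the same kind. Both smoothness conditions hold if $X$ has a positive Lipschitz density on $[0,1]^d$, all slopes are nonzero, and $\mu_0,\mu_1$ are Lipschitz (Lemma D.1).

Write $c_z=c_{\mu_z}$, $\bar c=(c_0+c_1)/2$, and $\bar\tau=\mathbb E[h\,\tau(X)]/\pi$. The limit of $\hat V$ will be

$$
V_{\rm pair}=\pi^{-1}\mathbb E\big[h\{\sigma_0^2+\sigma_1^2+(\mu_0^\circ)^2+(\mu_1^\circ)^2+(\tau_{\theta_0}(S)-\bar\tau)^2\}\big].
$$

Our corrections use $\hat{\mathcal I}=n^{-1}\sum_i\hat e_i(1-\hat e_i)\bar X_i\bar X_i^\top$ and

$$
\hat c_1=\frac1n\sum_{(i,j)\in\mathcal M}(\bar X_i-\bar X_j)Y_i,\qquad
\hat c_0=\frac1n\sum_{(i,j)\in\mathcal M}(\bar X_j-\bar X_i)Y_j,\qquad \hat c=\frac{\hat c_0+\hat c_1}2 .
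$$

### 3.1 Average effect in the matched sample

When treated units are dropped, a natural target is the average conditional effect over the matched units, $\tau_{\mathcal M}=(2m)^{-1}\sum_i|A_i|\tau(X_i)$.

**Theorem 4.** *Under Assumptions 1 and 3, for each algorithm, $\hat V\to V_{\rm pair}$ in probability and $\sqrt m(\hat\tau-\tau_{\mathcal M})\Rightarrow N(0,V_{\mathcal M})$, where*

$$
V_{\mathcal M}=V_{\rm pair}-\pi^{-1}\bar c^\top\mathcal I^{-1}\bar c-\pi^{-1}\mathbb E\big[h\{\tfrac12(\tau^\circ)^2+(\tau_{\theta_0}(S)-\bar\tau)^2\}\big]>0 .
$$

*The intervals based on $\hat V$ and on the smaller estimator $\hat V_{\mathcal M}=\hat V-(n/m)\hat c^\top\hat{\mathcal I}^{-1}\hat c$ both have limiting coverage at least $1-\alpha$. The latter has limiting coverage exactly $1-\alpha$ if $\tau(X)$ is constant.*

### 3.2 Average treatment effect on the treated

When controls are abundant, the population effect $\tau_{\rm ATT}=\mathbb E[\tau(X)\mid Z=1]$ can also be targeted. Define $\gamma=\mathbb E[e(1-e)\{\tau(X)-\tau_{\rm ATT}\}\bar X]$ and

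$$
\hat\gamma=\frac1n\sum_{(i,j)\in\mathcal M}\{(1-\hat e_i)(Y_i-\hat\tau)\bar X_i-(1-\hat e_j)Y_j\bar X_j\}.
$$

**Theorem 5.** *Suppose Assumptions 1 and 3(a) hold and $\sqrt n\,\delta/\log n\to\infty$, which includes matching with no caliper. For each algorithm,*

$$
\sqrt m(\hat\tau-\tau_{\rm ATT})\Rightarrow N(0,V_{\rm ATT}),\qquad V_{\rm ATT}=V_{\rm pair}-\pi^{-1}c_0^\top\mathcal I^{-1}(c_0+2\gamma)>0 .
$$

*The interval based on $\hat V-(n/m)\hat c_0^\top\hat{\mathcal I}^{-1}(\hat c_0+2\hat\gamma)$ has limiting coverage $1-\alpha$. There are distributions satisfying these assumptions for which $V_{\rm ATT}>V_{\rm pair}$, so that the interval based on $\hat V$ undercovers.*

Both theorems are proved in Appendix C. The estimation error consists of the imbalance of an outcome regression, outcome noise, and, for the ATT, an i.i.d. average. Theorem 1 handles the imbalance jointly with that average, and Theorems 2 and 3 remove $r_n$.

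## 4 Randomization inference

### 4.1 The paired test of the sharp null

Let $p_n$ be the conditional probability, given the data and the matching, that $|\sum\pm R_{ij}|\ge|\sum R_{ij}|$ when the signs are independent and uniform.

**Theorem 6.** *Suppose Assumptions 1 and 3 hold and $Y(1)=Y(0)$. For each algorithm and every $\alpha\in(0,1)$,*

$$
\mathbb P(p_n\le\alpha)\to2\Phi\big(-z_{1-\alpha/2}\sqrt{V_{\rm pair}/V_{\mathcal M}}\big)\le\alpha,
$$

*with equality if and only if $c_0=0$.*

The test is conservative because sign changes ignore the balance gained by fitting the score. The Wald test based on $\hat V_{\mathcal M}$ has exact asymptotic level.

### 4.2 Failure beyond the caliper boundary

**Proposition 7.** *Suppose Assumptions 1 and 2 hold and $Y(1)=Y(0)=S+\varepsilon$, where $\varepsilon$ is standard normal and independent of $(X,Z)$. Consider the randomization test and the Wald tests based on $\hat V$ and $\hat V_{\mathcal M}$. For each algorithm, as $\delta\to0$, their rejection probabilities*

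- *tend to $\alpha$ if $\sqrt n\,\delta^\kappa\to0$;*
- *have a lower limit greater than $\alpha$ if $\liminf_n\sqrt n\,\delta^\kappa>0$;*
- *tend to one if $\sqrt n\,\delta^\kappa\to\infty$.*

*Moreover, $\hat\tau$ is inconsistent for every sufficiently small fixed caliper.*

The proofs for this section are also in Appendix C.

## 5 Related literature

**Matching on an estimated score.** Rubin and Thomas (1992) found, for normal covariates, that matching on an estimated score can reduce variance relative to matching on the true one. The closest limit theorem to ours is that of Abadie and Imbens (2016), for matching with replacement. We borrow from them the idea of working under a nearby parameter at which the matching score is correct. Our variance corrections have the same structure as theirs, including the indefinite sign for the ATT. Their discretization is retained by He and Han (2023) and Ulloa-Pérez et al. (2024). Kormos et al. (2023) point out that discretization changes the estimator, and use sample splitting to analyze an estimator that averages over all units within a radius. Li and Greene (2013) propose matching weights as an analogue of pair matching.

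**Matching without replacement.** Abadie and Imbens (2012) and Abadie and Spiess (2022) develop inference when matching discrepancies are negligible. Guo and Rothenhäusler (2023) prove validity of the paired test with one covariate. Jin (2026) treats up to three covariates under a quadratic cost, without a propensity model. Our Lemma A.3(a) adapts the alternating-path argument that Jin uses for the selected control set. Pimentel and Huang (2024) take a different route and modify the permutation probabilities.

**Calipers and the choice of algorithm.** Common recommendations set the caliper to a fixed fraction of the standard deviation of the logit (Rosenbaum and Rubin, 1985; Austin, 2011). Austin (2014) compares matching algorithms and orders by simulation. Hansen (2023) ties the caliper to the precision of the fitted index and obtains consistency with a growing number of covariates. We are not aware of earlier results giving the exponents in Table 1.

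**Tools.** The density of a randomly perturbed likelihood estimator is central to Barber and Janson (2022), where the statistician adds the perturbation. Here the data supply it. Convergence of image measures in total variation is a standard tool (Davydov et al., 1998), and band-limited kernels are classical in local limit theory (Stone, 1965).

## Discussion

With a correct logistic model, the paired analysis after propensity score matching has a large-sample justification for any fixed number of covariates. If controls are abundant everywhere, the four algorithms have the same limit distribution. Otherwise the caliper must shrink, and the required rate ranges from $n^{-1/2}$ to $n^{-1/6}$. Among the four, closest-first matching tolerates the widest caliper and largest-first matching needs the narrowest. These are statements about rates, and we have not studied the constants numerically.

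Our results assume bounded covariates, a fixed dimension, and a deterministic caliper on the logit scale. They do not cover algorithms that also use the covariates directly, such as Mahalanobis matching within calipers. The behavior of matching when $d$ grows with $n$ remains open here.

## A Proofs of Theorems 1 and 2

The proof has five parts.

- Appendix A.1 proves a local limit lemma.
- Appendix A.2 approximates the joint law of $\hat\theta$ and most of the data.
- Appendix A.3 studies the algorithms and proves Theorem 2.
- Appendix A.4 derives laws of large numbers for the matched sample.
- Appendix A.5 combines these results.

### A.1 A local limit lemma

Call a Schwartz function *$r$-band-limited* if its Fourier transform vanishes outside the ball of radius $r$.

**Lemma A.1.** *Let $(\alpha_i,\beta_i,u_i)\in\mathbb R\times\mathbb R\times\mathbb R^p$, $i\le n$, be independent and centered. Suppose $|\alpha_i|,|\beta_i|\le M$, $\|u_i\|\le M_0$, and the eigenvalues of $n^{-1}\sum_i\mathbb Eu_iu_i^\top$ are at least $\lambda>0$. Put*

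$$
\alpha=n^{-1/2}\sum_i\alpha_i,\quad \beta=n^{-1/2}\sum_i\beta_i,\quad u=\sum_iu_i,\quad \rho=\Big\|n^{-1}\sum_i\mathbb E[\alpha_i(\beta_i,u_i)]\Big\| .
$$

*There is $r_0=r_0(M_0,\lambda)>0$ such that, for every $r_0$-band-limited $K$, every $t\in\mathbb R$, and all large $n$,*

$$
|\mathbb EK(u)|\le Cn^{-p/2}\|K\|_1,\tag{A.1}
$$

$$
\big|\mathbb E\big[(e^{\mathrm it\alpha}-e^{-t^2\operatorname{Var}(\alpha)/2})e^{\mathrm i\beta}K(u)\big]\big|\le Cn^{-p/2}\|K\|_1(\rho+n^{-1/2}).\tag{A.2}
$$

*The constant $C$ and the threshold for $n$ depend only on $M,M_0,\lambda,p,t$.*

*Proof.* For $\|v\|\le r_0\sqrt n$, let $x_i=(t\alpha_i+\beta_i+v^\top u_i)/\sqrt n$. Put $\chi(t,v)=\prod_i\mathbb Ee^{\mathrm ix_i}$ and $Q(t,v)=\sum_i\mathbb Ex_i^2$. If $r_0$ is small and $n$ is large, all $|x_i|$ are small, and Taylor expansion gives

$$
|\log\chi(t,v)+Q(t,v)/2|\le(C_0M_0^3\|v\|^3+C)/\sqrt n
$$

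with an absolute constant $C_0$. Also $Q(t,v)\ge\lambda\|v\|^2/2-C$. Choosing $C_0M_0^3r_0\le\lambda/8$ yields $|\chi(t,v)|\le Ce^{-\lambda\|v\|^2/8}$, and the same bound holds at $t=0$.

Next, $Q(t,v)=t^2\operatorname{Var}(\alpha)+Q(0,v)+O\{\rho(1+\|v\|)\}$. The inequality $|e^a-e^b|\le|a-b|\max(|e^a|,|e^b|)$ therefore gives

$$
|\chi(t,v)-e^{-t^2\operatorname{Var}(\alpha)/2}\chi(0,v)|\le C(\rho+n^{-1/2})(1+\|v\|)^3e^{-\lambda\|v\|^2/8}.
$$

Write $K(u)=(2\pi)^{-p}n^{-p/2}\int\hat K(v/\sqrt n)e^{\mathrm iv^\top u/\sqrt n}\,dv$, where $\pi$ has its usual meaning in this formula. Using $|\hat K|\le\|K\|_1$ and integrating the two bounds proves the lemma. ∎

### A.2 The joint law of the fitted coefficients and the data

Let $q=d+1$. Fix $k$ and put $\ell=n-k$. Let $\mathcal D$ consist of $(X_i,Z_i)_{i\le\ell}$ and $\xi_1,\dots,\xi_n$. Let $P_\theta$ be its law when the propensity score is $\Lambda(S_\theta)$ and the law of $X$ is unchanged. Define

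$$
S_{\theta,i}=\theta^\top\bar X_i,\qquad Z^\circ_{\theta,i}=Z_i-\Lambda(S_{\theta,i}),\qquad U(\theta)=\sum_{i\le\ell}Z^\circ_{\theta,i}\bar X_i,\qquad H(\theta)=-\nabla U(\theta).
$$

For $R>0$, let $\Theta_n=\{\theta:\sqrt n\|\theta-\theta_0\|\le R\}$. Let $\Gamma_n$ be the measure on $\Theta_n$ with density $n^{q/2}\det(\mathcal I)\exp\{-n(\theta-\theta_0)^\top\mathcal I(\theta-\theta_0)/2\}$. Its mass is bounded uniformly in $n$ and $R$. For a probability density $K$ on $\mathbb R^q$, set

$$
\nu_n(d\theta,d\mathcal D)=n^{q/2}K\{U(\theta)\}\,P_\theta(d\mathcal D)\,\Gamma_n(d\theta).\tag{A.3}
$$

**Lemma A.2.** *For all $\epsilon,r>0$, there are $k$, $R$, and an $r$-band-limited probability density $K$, none depending on $n$, such that*

$$
\limsup_n\|\operatorname{Law}(\hat\theta,\mathcal D)-\nu_n\|_{\rm TV}\le\epsilon .
$$

*Proof. Step 1: the contribution of the held-out units.* Let $\zeta_0=\sum_{i>\ell}\{Z_i-e(X_i)\}\bar X_i$, and let $\hat\zeta$ be the same sum with $\hat e_i$ in place of $e(X_i)$. The likelihood equation reads $U(\hat\theta)=-\hat\zeta$.

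Realize the first $\ell$ units as an initial segment of an infinite i.i.d. sequence, independent of the held-out units. Condition on this sequence and on $(V_i,Z_i)_{i>\ell}$. Then $x=(X_i^{(1)})_{i>\ell}$ has a density on $\mathbb R^k$. For almost every sequence, the normalized log-likelihood and its derivatives converge locally uniformly, and the held-out units contribute $O(1/n)$. By concavity, $\hat\theta\to\theta_0$ uniformly for $x$ in compact sets. The implicit function theorem gives $\partial\hat\theta/\partial x=O(1/n)$. Hence the map $x\mapsto\hat\zeta$ converges to $x\mapsto\zeta_0$ in $C^1$ on compact sets.

The Jacobian of the limiting map has columns

$$
\{Z_i-e(X_i)\}\,\mathbf u-\theta_0^{(1)}\Lambda'(S_{\theta_0,i})\bar X_i,\qquad i>\ell,
$$

where $\mathbf u$ is the coordinate vector of $X^{(1)}$. Unconditionally, these columns are i.i.d. Suppose $w$ is almost surely orthogonal to them. Comparing $Z_i=0$ with $Z_i=1$ gives $w^\top\mathbf u=0$. Then $w^\top\bar X=0$ almost surely, so $w=0$. It follows that the probability $p_k$ of rank less than $q$ tends to zero as $k\to\infty$.

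Near a point of full rank, append $k-q$ suitable coordinates of $x$ to both maps. This gives diffeomorphisms that converge in $C^1$. By change of variables, the images of a continuous density supported near that point converge in total variation. A partition of unity and $L^1$ approximation extend this to every density on the full-rank set. Therefore

$$
\limsup_n\|\operatorname{Law}(\hat\zeta,\mathcal D)-\operatorname{Law}(\zeta_0,\mathcal D)\|_{\rm TV}\le2p_k .
$$

*Step 2: smoothing.* Once $p_k<1$, the law of $\zeta_0$ has a nonzero absolutely continuous part. The convolution of two such parts has a lower semicontinuous density, so it dominates a multiple of the uniform law on a cube. For large $k$, the law of $\zeta_0$ is thus a mixture of translates of sums of $J$ independent uniform variables on that cube, where $J$ is binomial and $J\to\infty$ in probability.

The coordinates of such a sum are independent and unimodal, with maximal density tending to zero. A fixed translation therefore changes the law of $\zeta_0$ by $o(1)$ in total variation as $k\to\infty$.

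Let $\zeta_1$ be independent of everything else, with an $r$-band-limited density. One can take the normalized squared modulus of the Fourier transform of a smooth function supported in the ball of radius $r/2$. By dominated convergence, $\zeta_0+\zeta_1$ and $\zeta_0$ are arbitrarily close in total variation for large $k$. Let $K$ be the density of $\zeta=-(\zeta_0+\zeta_1)$. It is $r$-band-limited because $\zeta_0$ is bounded.

*Step 3: change of variables and of measure.* When $\bar X_1,\dots,\bar X_\ell$ span $\mathbb R^q$, the map $U$ is a diffeomorphism onto its image. Put $\tilde\theta=U^{-1}(\zeta)$, with a dummy value if this is undefined. Since $\hat\theta=U^{-1}(-\hat\zeta)$, Steps 1 and 2 let us fix $k$ so that the laws of $(\hat\theta,\mathcal D)$ and $(\tilde\theta,\mathcal D)$ are eventually within $\epsilon/4$.

The pair $(\tilde\theta,\mathcal D)$ has density $K\{U(\theta)\}\det H(\theta)$ with respect to $d\theta\,P_{\theta_0}(d\mathcal D)$. For some $\theta^*$ between $\theta$ and $\theta_0$,

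$$
\log\frac{dP_{\theta_0}}{dP_\theta}=-(\theta-\theta_0)^\top U(\theta)-\tfrac12(\theta-\theta_0)^\top H(\theta^*)(\theta-\theta_0).
$$

The map $\theta\mapsto H(\theta)/n$ is uniformly Lipschitz. Hence the density of $\operatorname{Law}(\tilde\theta,\mathcal D)$ relative to $\nu_n$ tends uniformly to one on

$$
\mathcal A=\{\theta\in\Theta_n,\ \|U(\theta)\|\le R,\ \|H(\theta_0)/n-\mathcal I\|\le n^{-1/4}\}.
$$

For large $R$, the law of $(\tilde\theta,\mathcal D)$ eventually gives $\mathcal A^c$ mass at most $\epsilon/2$, by (1) and $U(\tilde\theta)=\zeta$.

It remains to bound $\nu_n(\mathcal A^c)$. Applying (A.1) to translates of a band-limited majorant of the indicator of a unit cube gives $\sup_yP_\theta\{U(\theta)\in y+[0,1]^q\}\le Cn^{-q/2}$ on $\Theta_n$. Since $K$ decays rapidly, $\limsup_n\nu_n(\|U(\theta)\|>R)\to0$ as $R\to\infty$. The condition on $H$ fails with probability at most $Ce^{-c\sqrt n}$, by Hoeffding's inequality. Thus $\nu_n(\mathcal A^c)\le\epsilon/4$ eventually, if $R$ is large. ∎

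Since $K$ is bounded, the lemma gives a transfer principle for measurable sets $E_n$ of pairs $(\theta,\mathcal D)$:

$$
\sup_{\theta\in\Theta_n}P_\theta\{(\theta,\mathcal D)\in E_n\}=o(n^{-q/2})\quad\Longrightarrow\quad\limsup_n\mathbb P\{(\hat\theta,\mathcal D)\in E_n\}\le\epsilon.\tag{A.4}
$$

As a first application, the fitted scores are distinct with probability tending to one. Indeed, $S_\theta$ has a density, so (A.4) bounds the probability of a tie among the first $\ell$ units. By exchangeability we may hold out any of three disjoint sets of $k$ units, and any two units avoid one of these sets. Finally, $\epsilon$ is arbitrary.

### A.3 The algorithms and the proof of Theorem 2

**Lemma A.3.** *Each algorithm has the following properties.*

*(a) Deleting one unit, with the other scores held fixed, changes the set of matched units by at most two elements.*

*(b) Fix the $\xi_i$ and the scores and treatments of $n-k$ units. As the remaining scores and treatments vary, there are at most $n^{C(k)}$ possible outputs.*

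*Proof.* (a) Delete a unit $v$. The symmetric difference of the two matchings is a union of alternating paths and cycles. If $v$ lies in a component, that component is a path ending at $v$, and only its two endpoints change status.

The first three algorithms scan the admissible pairs in an order that is unaffected by the deletion, and accept a pair whenever both members are unused. Suppose a component avoids $v$, and take its earliest edge. One run rejected this edge because it had accepted an earlier adjacent edge. That edge belongs to the same component, a contradiction.

For the optimal algorithm, a component avoiding $v$ can be switched in either matching. The two switches change the lexicographic objective by opposite amounts, so both changes vanish. Since $\sum2^{-i}$ determines the matched set, the component changes no unit's status.

(b) Given the treatments, the output of the first three algorithms is determined by the signs of $O(n^4)$ affine functions of the $k$ variable scores. These functions compare scores, gaps, and $\delta$, and they have $O(n^{4k})$ sign patterns. The output of the optimal algorithm is determined by the order of the scores and the matched set. There are $O(n^{2k})$ weak orders, and by (a) there are $O(n^{2k})$ matched sets. ∎

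From now on we work on the event that the fitted scores are distinct and $\|\hat\theta-\theta_0\|\le\sqrt{L/n}$, where $L=\log n$. All scores then lie in a fixed bounded interval, and we identify each unit with its score.

For an interval $I$, let $N(I)$, $N_0(I)$, and $N_1(I)$ count all units, controls, and treated units in $I$. Let $N_1^u(I)$ count the treated units in $I$ with $\xi_i\le u$, so that $N_1^1=N_1$. Put $x_u=-\log u$. Sums over $s\in I$ run over the fitted scores in $I$.

**Lemma A.4.** *With probability tending to one, uniformly over intervals $I$ and $u\in(0,1]$,*

$$
N_1^u(I)=u\sum_{s\in I}\Lambda(s)+O\big(\sqrt{N(I)L}\big),\tag{A.5}
$$

$$
N_0(I)-N_1^u(I)=\sum_{s\in I}\{1-\Lambda(s)\}(1-e^{s-x_u})+O\big(\sqrt{N(I)L}\big).\tag{A.6}
$$

*In particular, if $0<\epsilon\le1$ and $I\subset(-\infty,x_u-\epsilon]$, then*

$$
N_1^u(I)-N_0(I)\le-c\epsilon N(I)+C\sqrt{N(I)L}\le CL/\epsilon,\tag{A.7}
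$$

*and $N_0(I)\le N_1^u(I)$ implies $N(I)\le CL/\epsilon^2$. For $I\subset[x_u+\epsilon,\infty)$, these last statements hold with $N_0$ and $N_1^u$ exchanged.*

*Proof.* The slabs $\{x:\theta^\top\bar x\in I\}$ form a VC class, so they cut out at most $n^C$ subsets of the sample. Condition on the covariates and apply Hoeffding's inequality to $Z_i1\{\xi_i\le u\}-ue(X_i)$, for each such subset and each multiple $u$ of $1/n$. A union bound and monotonicity in $u$ give (A.5) with $e(X_i)$ in place of $\hat e_i$. The replacement costs $CN(I)\sqrt{L/n}\le C\sqrt{N(I)L}$. Equation (A.6) follows from $N_0=N-N_1^1$, and the remaining claims follow from (A.6). ∎

We work on this event as well. Call a control *free* if it is unmatched. Call a connected component of the real line with the free controls removed a *hole*. For each algorithm, no free control lies between the members of a pair, since it would have been a better partner. Each pair therefore lies in a single hole, and

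$$
N_0(G)\le N_1(G)\quad\text{for every hole }G.\tag{A.8}
$$

A treated unit within $\delta$ of a free control is matched. Thus, if a closed interval $I$ has free controls as endpoints and its consecutive free controls are at most $2\delta$ apart, then

$$
\#\{\text{free controls in }I\}=N_0(I)-N_1(I).\tag{A.9}
$$

Property (A.8) also holds at intermediate stages of the first three algorithms. For the random-order algorithm, (A.8) and (A.9) hold at time $u$ with $N_1^u$ in place of $N_1$.

*Proof of Theorem 2.* All fitted scores lie below a fixed negative number. By (A.8) and Lemma A.4, every hole contains at most $CL$ units. The pairs covering a given point lie in one hole, which proves the first claim. An unmatched treated unit $t$ lies in a hole containing $[t-\delta,t+\delta]$, and there are at most $C(1+1/\delta)$ such holes. This proves the second claim.

For any function $\varphi$, telescoping along the sorted scores bounds $\sum_{(i,j)\in\mathcal M}|\varphi(\hat S_i)-\varphi(\hat S_j)|$ by $CL$ times the total variation of $\varphi$ on the range of the scores. Take $\varphi(s)=s$ and $\varphi=g_{\hat\theta}$. ∎

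**Lemma A.5.** *Under the conditions of Theorem 1, $\Delta_n=o_P(n)$. For $z\in\{0,1\}$ and every bounded Lipschitz $\varphi$,*

$$
n^{-1}\sum_i|A_i|1\{Z_i=z\}\varphi(\hat S_i)\to\mathbb E[h\,\varphi(S)]\quad\text{in probability}.
$$

*Proof.* If $e\le1/2-\eta$, then $h=e$, and the claim follows from Theorem 2 and $L/\delta=o(n)$.

Suppose $\delta\to0$, so that $\Delta_n\le n\delta$, and fix $\eta\in(0,1)$. We show that only $o_P(n)$ treated units below $-\eta$ and controls above $\eta$ are unmatched.

An unmatched treated unit lies in a hole of length at least $2\delta$. There are $O(1/\delta)$ such holes inside $(-\infty,-\eta/2]$, and each contains $O(L)$ units. If the hole of a treated unit below $-\eta$ is not of this kind, it is the hole containing $-\eta/2$. Its part $I$ in $(-\infty,-\eta/2]$ satisfies

$$
N_0(I)\le N_1(I)+N((-\eta/2,-\eta/2+\delta])=N_1(I)+o_P(n),
$$

because $S$ has no atoms. By (A.7), $N(I)=o_P(n)$.

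Next, divide the range of scores above $\eta$ into $O(1/\delta)$ cells of length $\delta$. Apply (A.9) and Lemma A.4 to the convex hull of the free controls in a cell. Each cell has $O(L)$ free controls.

For small $\delta$, no pair contains both a treated unit below $-\eta$ and a control above $\eta$. A pair containing neither lies in $[-2\eta,2\eta]$. Hence the average in the lemma equals

$$
\mathbb E\big[\varphi(S)\{e\,1(S<-\eta)+(1-e)1(S>\eta)\}\big]+O\{\mathbb P(|S|\le2\eta)\}+o_P(1).
$$

Let $\eta\to0$. ∎

### A.4 Laws of large numbers

**Lemma A.6.** *For bounded measurable $g$ and $\eta>0$, there is a Lipschitz $\varphi$ with $\|\varphi\|_\infty\le\|g\|_\infty$ such that $\mathbb E|g_\theta(S_\theta)-\varphi(S_\theta)|\le\eta$ for all $\theta$ in a neighborhood of $\theta_0$. Consequently, $g_\theta(S_\theta)\to g_{\theta_0}(S)$ in $L^2$ as $\theta\to\theta_0$.*

*Proof.* Obtain $X^\theta$ from $X$ by adding $(\theta-\theta_0)^\top\bar X/\theta_0^{(1)}$ to its first coordinate. The true score evaluated at $X^\theta$ is $S_\theta$. Given $V$, this transformation is an affine map of $X^{(1)}$ tending to the identity, so the law of $X^\theta$ converges to that of $X$ in total variation. Approximating $g$ by a bounded continuous function then gives $\mathbb E|g(X^\theta)-g(X)|\to0$.

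Choose $\varphi$ with $\mathbb E|g_{\theta_0}(S)-\varphi(S)|\le\eta/2$. Uniformly over measurable $w$ with $|w|\le1$,

$$
\mathbb E[\{g(X)-\varphi(S_\theta)\}w(S_\theta)]=\mathbb E[\{g(X)-\varphi(S)\}w(S)]+o(1)\le\eta/2+o(1).
$$

Take $w=\operatorname{sign}(g_\theta-\varphi)$. The last claim follows from boundedness and $\varphi(S_\theta)\to\varphi(S)$. ∎

Call $\Psi_\theta(s)$ a *moment function* if it is a polynomial in finitely many bounded Lipschitz functions of $s$ and finitely many functions of the form $g_\theta(s)$. Conditional covariances of bounded functions given $S_\theta=s$ are examples.

**Lemma A.7.** *Under the conditions of Theorem 1, the following limits hold in probability.*

*(a) Let $W_i=A_i-(Z_i-\hat e_i)\omega(\hat S_i)$. For every moment function $\Psi$ and $z\in\{0,1\}$,*

$$
\frac1n\sum_i1\{Z_i=z\}\Psi_{\hat\theta}(\hat S_i)\to\mathbb E[1\{Z=z\}\Psi_{\theta_0}(S)],
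$$

$$
\frac1n\sum_iW_i1\{Z_i=z\}\Psi_{\hat\theta}(\hat S_i)\to0,\qquad
\frac1n\sum_iW_i^2\Psi_{\hat\theta}(\hat S_i)\to\mathbb E[h(2-\omega)\Psi_{\theta_0}(S)].
$$

*(b) For bounded measurable $g$ and $\tilde g$,*

$$
\frac1n\sum_{(i,j)\in\mathcal M}g(X_i)\tilde g(X_j)\to\mathbb E[h\,g_{\theta_0}(S)\tilde g_{\theta_0}(S)].
$$

*Proof.* By Lemma A.6, for each $\eta>0$ there is a bounded Lipschitz $\varphi$ with $\mathbb E|\Psi_\theta(S_\theta)-\varphi(S_\theta)|\le\eta$ near $\theta_0$. Hoeffding's inequality and (A.4), with $\epsilon$ arbitrary, give

$$
\mathbb P\Big\{n^{-1}\sum_i|\Psi_{\hat\theta}(\hat S_i)-\varphi(\hat S_i)|\le2\eta\Big\}\to1.\tag{A.10}
$$

It thus suffices to prove (a) for $\Psi=\varphi$, where Lemma A.5 and the ordinary law of large numbers apply. The second limit is zero because $e(1-e)\omega=h$. In the third, the three terms in the expansion of $W_i^2$ contribute $2h$, $-2h\omega$, and $h\omega$.

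For (b), let $\mathcal G_\theta$ be generated by $(S_{\theta,i},Z_i)_{i\le\ell}$ and the $\xi_i$. Under $P_\theta$, treatment is independent of $X$ given $S_\theta$. Given $\mathcal G_\theta$, the $X_i$ are therefore independent, with the laws of $X$ given $S_\theta=S_{\theta,i}$.

Consider all outputs that the algorithm can produce when the first $\ell$ scores are $S_{\theta,i}$, and discard the pairs containing a held-out unit. This collection is $\mathcal G_\theta$-measurable, and by Lemma A.3(b) it has at most $n^C$ members. By Hoeffding's inequality, with $P_\theta$-probability at least $1-n^Ce^{-cn}$, every member satisfies

$$
\Big|n^{-1}\sum_{(i,j)}\{g(X_i)\tilde g(X_j)-g_\theta(S_{\theta,i})\tilde g_\theta(S_{\theta,j})\}\Big|\le\eta .
$$

By (A.4), we may replace the summands in (b) by $g_{\hat\theta}(\hat S_i)\tilde g_{\hat\theta}(\hat S_j)$. Approximate both factors using (A.10), replace $\hat S_j$ by $\hat S_i$ using $\Delta_n=o_P(n)$, and apply Lemma A.5. ∎

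### A.5 Completing the proof of Theorem 1

Lemma A.5 gives $m/n\to\pi$. Define $T_n(g)$ by (2). Fix $\epsilon>0$ and take $k,R,K$ from Lemma A.2. We choose $r$ small enough for each application of Lemma A.1 below. This choice depends only on the law of $(X,Z)$.

**Decomposition.** Let $A_i(\theta)$, $i\le\ell$, be the signs obtained by running the algorithm on the first $\ell$ units with scores $S_{\theta,i}$. By Lemma A.3(a), $A_i(\hat\theta)=A_i$ for all but $2k$ indices. Put

$$
W_i(\theta)=A_i(\theta)-Z^\circ_{\theta,i}\omega(S_{\theta,i}),\qquad g^\circ_{\theta,i}=g(X_i)-g_\theta(S_{\theta,i}),\qquad \chi_{\theta,i}=Z^\circ_{\theta,i}\omega(S_{\theta,i})g^\circ_{\theta,i},
$$

$$
T^{(1)}(\theta)=n^{-1/2}\sum_{i\le\ell}W_i(\theta)g^\circ_{\theta,i},\qquad
T^{(2)}(\theta)=n^{-1/2}\sum_{i\le\ell}(\chi_{\theta,i}-\chi_{\theta_0,i}+E_\theta\chi_{\theta_0,i}).
$$

We have $E_\theta\chi_{\theta,i}=0$, and

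$$
E_\theta\chi_{\theta_0,i}=\mathbb E[\{\Lambda(S_\theta)-e\}\omega g^\circ]=c_g^\top(\theta-\theta_0)+O(\|\theta-\theta_0\|^2).
$$

Since $B_n(g)-r_n(g)=n^{-1/2}\sum_iA_ig^\circ_{\hat\theta,i}$, expansion (1) gives

$$
T_n(g)=T^{(1)}(\hat\theta)+T^{(2)}(\hat\theta)+o_P(1).\tag{A.11}
$$

**The second term.** Under $P_\theta$, the summands of $T^{(2)}(\theta)$ are i.i.d., bounded, and centered. By Lemma A.6, their variance tends to zero uniformly on $\Theta_n$. Apply Lemma A.1 with these summands as $\alpha_i$, with $\beta_i=0$, and with $u_i=Z^\circ_{\theta,i}\bar X_i$. Here and below, all summands with $i>\ell$ are zero.

Both $\operatorname{Var}(\alpha)$ and $\rho$ tend to zero, so $\int(e^{\mathrm itT^{(2)}}-1)\,d\nu_n\to0$ for every $t$. The measures $\nu_n$ have bounded mass, so the truncation inequality for characteristic functions gives $\nu_n(|T^{(2)}|>\eta)\to0$. Consequently,

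$$
\limsup_n\mathbb P\{|T^{(2)}(\hat\theta)|>\eta\}\le\epsilon\qquad\text{for every }\eta>0.\tag{A.12}
$$

**The first term.** We apply Lemma A.1 under $P_\theta$, conditionally on $\mathcal G_\theta$, with $p=d-1$ and

$$
\alpha_i=W_i(\theta)g^\circ_{\theta,i},\qquad
\beta_i=b(X_i,Z_i)-E_\theta[b(X_i,Z_i)\mid\mathcal G_\theta],\qquad
u_i=Z^\circ_{\theta,i}\{V_i-E_\theta[V_i\mid\mathcal G_\theta]\}.
$$

These triples are conditionally independent and centered, since $W_i(\theta)$ is $\mathcal G_\theta$-measurable.

Let $2\lambda>0$ be the smallest eigenvalue of $\mathbb E[e(1-e)\operatorname{Cov}(V\mid S)]$. Let $E(\theta)\in\mathcal G_\theta$ be the event that the conditional moments satisfy the eigenvalue condition of Lemma A.1, that $\rho\le\eta$, and that $|\operatorname{Var}(\alpha)-s_g^2|\le\eta$. At $\theta=\hat\theta$, these moments are averages covered by Lemma A.7(a), up to $O(k/n)$. Thus $\mathbb P\{E(\hat\theta)\}\to1$ and $\limsup_n\nu_n\{E(\theta)^c\}\le\epsilon$.

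Given the score, $X^{(1)}$ is an affine function of $V$. Hence

$$
U(\theta)=y+Q_\theta u,\qquad Q_\theta v=\big(0,\,-\theta_V^\top v/\theta^{(1)},\,v\big),
$$

where $y$ is $\mathcal G_\theta$-measurable and $\theta_V$ is the coefficient of $V$. The function $K_y(v)=K(y+Q_\theta v)$ is $\|Q_\theta\|r$-band-limited.

Let $\mathbb G'b$ be $\mathbb G_nb$ with the held-out terms removed. It differs from $\beta$ by a $\mathcal G_\theta$-measurable quantity. On $E(\theta)$, Lemma A.1 therefore gives

$$
\Big|E_\theta\big[(e^{\mathrm itT^{(1)}}-e^{-t^2s_g^2/2})e^{\mathrm i\mathbb G'b}K\{U(\theta)\}\mid\mathcal G_\theta\big]\Big|\le Cn^{-(d-1)/2}\|K_y\|_1(\eta+n^{-1/2}).\tag{A.13}
$$

To bound $\|K_y\|_1$, let $\Pi$ be a $2\times q$ matrix whose rows are an orthonormal basis of the orthogonal complement of the range of $Q_\theta$. Put $\bar K(x)=\int K(\Pi^\top x+Q_\theta v)\,dv$. This is a nonnegative $r$-band-limited function on $\mathbb R^2$, with integral $\det(Q_\theta^\top Q_\theta)^{-1/2}\le1$. Moreover $\|K_y\|_1=\bar K\{\Pi U(\theta)\}$. Applying (A.1) unconditionally, with $p=2$, gives $E_\theta\|K_y\|_1\le C/n$.

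Now multiply (A.13) by $n^{q/2}1_{E(\theta)}$ and integrate as in (A.3). The powers of $n$ cancel, because $q/2-(d-1)/2-1=0$. Letting $n\to\infty$ and then $\eta\to0$ gives

$$
\limsup_n\Big|\int(e^{\mathrm itT^{(1)}}-e^{-t^2s_g^2/2})e^{\mathrm i\mathbb G'b}\,d\nu_n\Big|\le2\epsilon .
$$

**Conclusion.** Combining this bound with Lemma A.2, (A.11), and (A.12),

$$
\limsup_n\big|\mathbb E\big[(e^{\mathrm itT_n(g)}-e^{-t^2s_g^2/2})e^{\mathrm i\mathbb G_nb}\big]\big|\le C\epsilon
$$

for an absolute constant $C$. The left side does not depend on $\epsilon$, so it is zero. Applying this to all multiples of $b$ proves the joint convergence. Finally, $\mathbb E\psi_g^2=\mathbb E[h\omega(g^\circ)^2]-c_g^\top\mathcal I^{-1}c_g$, and adding $s_g^2$ gives (3). ∎

## B Proof of Theorem 3

We use the relative deviation inequality for VC classes (Boucheron et al., 2005, Theorem 5.1). It implies that, with probability tending to one, the number of observations in every slab differs from its expectation $\mu$ by at most $C\sqrt{\mu L}+CL$. Under Assumption 2, $f_\theta\to f$ uniformly. Therefore, uniformly over intervals,

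$$
N(I)\le C(n|I|+L),\qquad N(I)=n\int_If+o(n|I|)\quad\text{if }|I|\ge n^{-2/3}.\tag{B.1}
$$

We work on this event and on the events of Appendix A.3. Fix $\eta_0\in(0,1]$ such that $f\ge c$ on $[-\eta_0,\eta_0]$. In this appendix, $t$ denotes a treated score and $a$ a control score. In each lower bound we assume $\delta\ge cn^{-1/(2\kappa)}$. The final equivalence in Theorem 3 follows by applying the lower bound along a subsequence.

### B.1 Optimal and closest-first matching

For these two algorithms, no unmatched unit of either group lies between the members of a pair. Let $F(x)$ be the number of matched controls at most $x$ minus the number of matched treated units at most $x$. Put $F^*=\max_xF(x)$. Then $D_n=\int F$ and $|F|\le C(n\delta+L)=o(n)$. For a sorted pairing, $\Delta_n=\int|F|$.

**Lemma B.1.** *We have $F\ge-C\sqrt{nL}$ and*

$$
\int|F|\le C(F^*)^{3/2}n^{-1/2}+Cn^{1/3}L.
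$$

*If $F^*/\sqrt{nL}\to\infty$, then $\int F\ge c(F^*)^{3/2}n^{-1/2}-Cn^{1/3}L$.*

*Proof.* Call a component of the union of the closed intervals spanned by the pairs a *block*. The function $F$ vanishes outside the blocks. All units in a block $B=[p_1,p_2]$ are matched within it. By (A.6), for $x\in B$,

$$
F(x)=\bar F(x)+O\big(\sqrt{N(B)L}\big),\qquad \bar F(x)=\sum_{s\in[p_1,x]}\{1-2\Lambda(s)\},\qquad F(p_2)=0.
$$

The summands are positive for $s<0$ and negative for $s>0$. Hence $\bar F\ge\min\{0,\bar F(p_2)\}$, which proves the first claim.

If $0\notin B$, the summands have one sign, so $\sum_{s\in B}|1-2\Lambda(s)|\le C\sqrt{N(B)L}$. At most $Cn^{2/3}$ scores lie within $n^{-1/3}$ of zero. Therefore $n^{-1/3}\{N(B)-Cn^{2/3}\}\le C\sqrt{N(B)L}$, which gives $N(B)\le Cn^{2/3}L$. Thus $|F|\le Cn^{1/3}L$ on these blocks.

Suppose $0\in B$. Both $\bar F(0)$ and $\bar F(0)-\bar F(p_2)$ are at most $F^*+C\sqrt{nL}=o(n)$. By (B.1), the first is at least $cn\min(|p_1|,\eta_0)^2$ unless $|p_1|\le n^{-1/3}$. The same holds for the second with $p_2$. Hence

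$$
n|B|^2\le C(F^*+\sqrt{nL}).
$$

Since $\int_B|F|\le|B|(F^*+C\sqrt{nL})$, the upper bound follows.

If $F^*/\sqrt{nL}\to\infty$, the maximum is attained in a block containing zero. Both $\bar F(0)$ and $\bar F(0)-\bar F(p_2)$ are then $F^*\{1+o(1)\}$. Let $w=c\sqrt{F^*/n}$, with $c$ small enough that $\sum_{|s|\le w}|1-2\Lambda(s)|\le F^*/4$. It follows that $[-w,w]\subset B$ and $F\ge F^*/2$ on $[-w,w]$. Therefore $\int_BF\ge wF^*-C|B|\sqrt{nL}\ge wF^*/2$. ∎

**Optimal matching.** The upper bound follows from Lemma B.1 and $F^*\le C(n\delta+L)$. For the lower bound, it suffices to prove $F^*\ge cn\delta$.

In $(0,\eta_0]$, treated units outnumber controls by $cn$, while $|F|=o(n)$. So there is an unmatched treated unit $t^*$ in this interval. Likewise, there is an unmatched control $a^*\in[-\eta_0,0)$. Maximality gives $t^*-a^*>\delta$.

Let $i$ be the number of matched controls below $a^*$, and $j$ the number of matched treated units below $t^*$. Every matched control below $a^*$ has its partner below $t^*$, so $i\le j$. Add $a^*$ and $t^*$ to the matched set and form the sorted pairs $(t_l',a_l')$, $l\le m+1$.

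Only the pairs with $i<l\le j+1$ are new. They satisfy $a_l'\ge a^*$, $t_l'\le t^*$, and $a_l'\le t_l'+\delta$. Since $m$ is maximal, one of them has $t_l'>a_l'+\delta$. For this $l$, let $J=(a_l',a_l'+\delta)\subset[-\eta_0,\eta_0]$.

Adding the two units increases $F$ by at most one. Counting ranks shows that $F(a_l')$ is at least the number of matched treated units in $J$, and that $F(a_l'+\delta)$ is at least the number of matched controls in $J$. By maximality, one of the two groups is fully matched in $J$. Hence $F^*\ge\min\{N_0(J),N_1(J)\}\ge cn\delta$, by (A.5) and (B.1).

**Closest-first matching: upper bound.** Fix $r\in[1/n,\delta/2]$, and stop the algorithm after all gaps at most $r$ have been processed. In each cell $[lr,(l+1)r)$, the unmatched units belong to one group. No pair straddles an unmatched unit, so their number is $|N_0(I)-N_1(I)|$, where $I$ is their convex hull.

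By Lemma A.4, a cell with $l\ge1$ contains at most $CL/(lr)$ unmatched controls. Thus there are at most $CL^2/r$ unmatched controls in $[r,\infty)$. The same bound holds for unmatched treated units below $-r$. By (A.6) and (B.1), the interval $[-3r,3r)$ contains at most $C(nr^2+\sqrt{nrL}+L)$ unmatched units.

Every later pair with gap at most $2r$ contains a unit from one of these three sets. The gaps in $(r,2r]$ therefore sum to at most $C(nr^3+L^2)$. Sum over the values $r=2^{-j}\delta\ge1/n$ with $j\ge1$. The remaining gaps are at most $2/n$ each. We obtain $\Delta_n\le C(n\delta^3+L^3)$.

**Closest-first matching: lower bound.** At termination, either all treated units in $(0,\delta/2]$ or all controls in $(-\delta/2,0]$ are matched. In the first case,

$$
F(0)-F(\delta/2)\ge N_1((0,\delta/2])-N_0((0,\delta/2])\ge cn\delta^2-C\sqrt{nL}.
$$

In the second case, the same bound holds for $F(0)-F(-\delta/2)$. Since $F\ge-C\sqrt{nL}$ and $n\delta^2\ge cn^{2/3}$, we have $F^*\ge cn\delta^2$. Lemma B.1 gives $D_n\ge cn\delta^3$.

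### B.2 Largest-first matching

For this algorithm and the next, a treated unit is matched to an endpoint of the hole in which it lies when it is visited. We say that the pair is *formed in* that hole. The successive holes containing a given point are nested. So, among pairs formed in holes with at most $N_*$ units, at most $N_*$ straddle any point. Integrating over the point gives

$$
\text{pairs formed in holes with at most }N_*\text{ units have total gap at most }CN_*.\tag{B.2}
$$

The upper bound $\Delta_n\le n\delta$ is immediate. For the lower bound, fix a small $\eta>0$ and let $E_\eta=\{s\ge\eta:f(s)\ge\eta\}$. We claim that, for large $n$, every control $a\in E_\eta$ is matched to a treated unit above $a+\delta/2$.

Suppose instead that $a$ is free after all treated units above $a+\delta/2$ have been visited. Let $t^*$ be the smallest of these units that was dropped, with $t^*=\infty$ if there is none. Then $t^*>a+\delta$, and all treated units in $I=(a+\delta/2,t^*)$ are matched.

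Their partners lie above $a$, because $a$ is free. They lie below $t^*-\delta$, because no control within $\delta$ of $t^*$ was free when $t^*$ was visited. Thus $N_1(I)\le N_0((a,t^*-\delta))$, or equivalently

$$
N_1(I)-N_0(I)\le N_0((a,a+\delta/2])-N_0([t^*-\delta,t^*)).\tag{B.3}
$$

The last term is zero if $t^*=\infty$.

Since $N(I)\ge c_\eta n\delta\gg L$, Lemma A.4 bounds the left side below by $c_\eta N(I)$. The right side is at most $Cn\delta$. By uniform continuity, $f\ge\eta/2$ on a neighborhood of $a$ of fixed size, so (B.1) forces $t^*\le a+C_\eta\delta$. By (A.5) and (B.1), the right side of (B.3) is then

$$
\{-\tfrac12+o(1)\}\,n\delta f(a)\{1-\Lambda(a)\}<0 .
$$

This contradiction proves the claim. For small $\eta$ we have $[\eta_0/2,\eta_0]\subset E_\eta$. Hence the positive terms of $D_n$ sum to at least $c_1n\delta$, with $c_1$ independent of $\eta$.

Now consider a pair with $t<a$. If $a\le-\eta$, it was formed in a hole with right endpoint $a$. That hole contains at most $C_\eta L$ units, by (A.8) and Lemma A.4. By (B.2), these pairs have total gap $O(L)$. If $a>-\eta$, the claim shows that $|a|<\eta$ or $f(a)<\eta$. By (B.1), there are at most $C\eta n$ such controls. Therefore $D_n\ge(c_1-C\eta)n\delta-O(L)$, and we choose $\eta$ small.

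### B.3 Random-order matching

Regard $\xi_i$ as the arrival time of treated unit $i$. Use the filtration generated by the scores, the treatments, and the arrivals so far. For a predictable interval $J_u$, the arrivals in $J_u$ form a counting process. By (A.5), its intensity is

$$
\frac{N_1(J_u)-N_1^{u-}(J_u)}{1-u}=\sum_{s\in J_u}\Lambda(s)+\frac{O\big(\sqrt{N(J_u)L}\big)}{1-u}.\tag{B.4}
$$

If a counting process has final value $\mathcal N$ and a continuous compensator with final value $\mathcal C$, then

$$
\mathbb P(\mathcal N\ge x)\le y/x+\mathbb P(\mathcal C>y),\qquad \mathbb P(\mathcal N\le y/2,\ \mathcal C\ge y)\le e^{-y/8}.\tag{B.5}
$$

The first bound follows by stopping when the compensator exceeds $y$. The second follows from the exponential supermartingale with final value $\exp\{-\mathcal N+(1-e^{-1})\mathcal C\}$. Neither bound requires the event on which (B.4) holds to be adapted.

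**Upper bound.** Put $\epsilon=n^{-3/10}$ and $\epsilon'=n^{-1/5}$. A pair $(t,a)$ formed at time $u$ in a hole $G$ is of one of three types.

*Type 1: $a>x_u-\epsilon$.* Divide the range of scores into cells $J=[y,y+r)$ of length $r=\min(\delta,\epsilon)$. If $a\in J$, then $u>u_J:=e^{-y-2\epsilon}$, so $a$ was free at time $u_J$. By (A.9) and (A.6), the number of free controls in $J$ at that time is at most $C\epsilon N(J)+C\sqrt{N(J)L}$. By the Cauchy–Schwarz inequality, there are at most $C\epsilon n+C\sqrt{nL/r}$ pairs of this type. Their total gap is $O(\delta n^{7/10}+n^{2/5})$.

*Type 2: $\sup G\le x_u-\epsilon$.* By (A.8) and Lemma A.4, $N(G)\le N_*:=\lceil CL/\epsilon^2\rceil$. If moreover $\sup G\le x_u-\epsilon'$, then $N(G)\le CL/\epsilon'^2$. By (B.2), those pairs have total gap $O(n^{2/5}L)$.

For the other pairs of this type, let $t^+$ and $t^-$ be the scores $N_*+1$ ranks above and below $t$, truncated at the extreme scores. The gap is at most $\min(\delta,t^+-t^-)$, and the arrival time of $t$ satisfies $t<x_u<t^++\epsilon'$. Given the scores, this last event has probability at most $t^+-t+\epsilon'$. Since $\sum_t(t^+-t^-)\le CN_*$,

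$$
\sum_t\min(\delta,t^+-t^-)\,(t^+-t+\epsilon')\le C(\delta+\epsilon')N_* .
$$

By Markov's inequality, the total gap of type 2 is $O_P(\delta n^{3/5}L+n^{2/5}L)$.

*Type 3: $a\le x_u-\epsilon<\sup G$.* Here $a$ is the left endpoint of $G$, and is the largest free control not exceeding $x_u-\epsilon$. So $t$ lies in the predictable interval $J_u=(a,a+\delta]$. By (B.1) and (B.4), the compensator of such arrivals up to time $1-1/n$ is at most $C(n\delta+L^3)$. There are $O_P(1)$ later arrivals. By (B.5), the total gap of type 3 is $O_P(n\delta^2+L^3)$.

Adding the three bounds and using $\delta n^{7/10}\le n\delta^2+n^{2/5}$ gives $\Delta_n=O_P(n\delta^2+n^{2/5}L)$.

**Lower bound.** Pairs of type 3 have $t>a$. When $\delta\ge cn^{-1/4}$, pairs of types 1 and 2 have total gap $o_P(n\delta^2)$. It therefore suffices to find $cn\delta$ pairs with $t-a>\delta/2$.

Let $\eta=\eta_0/4$, and consider a time $u$ with $x_u\in[\eta,2\eta]$. In $(x_u-\eta,x_u)$, controls outnumber the treated units that have arrived by $cn$, by (A.6). Only $O(n\delta)$ treated units outside this interval can reach it. It therefore contains a free control.

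We claim that some free control $a\in(x_u-\eta,x_u+\eta)$ is the left endpoint of a hole longer than $2\delta$. Otherwise, (A.9) would apply to an interval $I$ whose endpoints are within $2\delta$ of $x_u$ and $x_u+\eta$. This would give $N_1^u(I)\le N_0(I)$, whereas (A.6) gives $N_1^u(I)-N_0(I)\ge cn$.

Take the smallest such $a$ just before time $u$, and let $J_u=(a+\delta/2,a+\delta)$. Let $J_u$ be empty if no such $a$ exists. A treated unit arriving in $J_u$ is matched to $a$. Since $J_u\subset[0,\eta_0]$, the intensity (B.4) is at least $cn\delta$ throughout $u\in[e^{-2\eta},e^{-\eta}]$. The second bound in (B.5) gives at least $cn\delta$ such pairs with probability tending to one. This completes the proof of Theorem 3. ∎

## C Proofs for Sections 3 and 4

Let $\varepsilon_i=Y_i-\mu_{Z_i}(X_i)$ and $E_n=n^{-1/2}\sum_iA_i\varepsilon_i$. Given the design variables $(X_i,Z_i,\xi_i)_{i\le n}$, the $\varepsilon_i$ are independent and centered, with bounded fourth moments. By Lemma A.7(b), the conditional variance of $E_n$ tends to $v_\varepsilon=\mathbb E[h(\sigma_0^2+\sigma_1^2)]>0$. Lyapunov's theorem, applied conditionally, shows that $E_n$ is asymptotically $N(0,v_\varepsilon)$ and asymptotically independent of any weakly convergent function of the design.

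Next, consider an average $n^{-1}\sum_{(i,j)\in\mathcal M}g(X_i)\tilde g(X_j)Y_i^aY_j^{a'}$, with bounded $g,\tilde g$ and nonnegative integers $a+a'\le2$. Its conditional variance is $O(1/n)$, and Lemma A.7(b) gives the limit of its conditional mean. Since $\max_i|\hat e_i-e(X_i)|\to0$ in probability, we obtain

$$
\hat\tau\to\bar\tau,\qquad\hat V\to V_{\rm pair},\qquad\hat c_z\to c_z,\qquad\hat{\mathcal I}\to\mathcal I\tag{C.1}
$$

in probability. If $h=e$, then also $\hat\gamma\to\gamma$. These limits need only the conditions of Theorem 1 and the moment bound.

Under Assumption 3, we have $r_n(\mu_z)=o_P(1)$. In case (a) this is Theorem 2. In case (b) it follows from $|r_n(\mu_z)|\le C\Delta_n/\sqrt n$ and Theorem 3.

*Proof of Theorem 4.* With $\bar\mu=(\mu_0+\mu_1)/2$,

$$
n^{-1/2}m(\hat\tau-\tau_{\mathcal M})=B_n(\bar\mu)+E_n .
$$

Theorem 1 gives the normal limit, with $V_{\mathcal M}=(v_{\bar\mu}+v_\varepsilon)/\pi>0$. The stated formula follows from $2(\bar\mu^\circ)^2=(\mu_0^\circ)^2+(\mu_1^\circ)^2-(\tau^\circ)^2/2$. The coverage statements follow from (C.1). ∎

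*Proof of Theorem 5.* Here $h=e$ and $\bar\tau=\tau_{\rm ATT}$. By Theorem 2, only $o_P(\sqrt n)$ treated units are unmatched. With $b=Z\{\tau(X)-\tau_{\rm ATT}\}$, equation (2) gives

$$
n^{-1/2}m(\hat\tau-\tau_{\rm ATT})=T_n(\mu_0)+\mathbb G_n(\psi_{\mu_0}+b)+E_n+o_P(1).
$$

The three terms are asymptotically independent and normal. Since $\mathbb E[(Z-e)Z\mid X]=e(1-e)$,

$$
\mathbb E[\psi_{\mu_0}b]=\mathbb E[e\mu_0^\circ\tau^\circ]-c_0^\top\mathcal I^{-1}\gamma,\qquad
\mathbb Eb^2=\mathbb E\big[e\{(\tau^\circ)^2+(\tau_{\theta_0}(S)-\bar\tau)^2\}\big].
$$

The total variance is $v_{\mu_0}+2\mathbb E[\psi_{\mu_0}b]+\mathbb Eb^2+v_\varepsilon$. It is at least $v_\varepsilon$, and it equals $\pi V_{\rm ATT}$ because $\mu_0^\circ+\tau^\circ=\mu_1^\circ$. Coverage follows from (C.1) and $\hat\gamma\to\gamma$.

For the last claim, let $X$ be uniform on $[0,1]^d$, with nonzero slopes and an intercept small enough that $e\le1/4$. Let $\mu_0$ be the second coordinate, so that $c_0\ne0$, and add standard normal outcome noise. Put $w(x)=\{1-e(x)\}\bar x^\top\mathcal I^{-1}c_0$, which is not constant, and take $\tau=-\lambda w$. Assumption 3(a) holds by Lemma D.1. Moreover,

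$$
c_0^\top\mathcal I^{-1}\gamma=-\lambda\pi\operatorname{Var}\{w(X)\mid Z=1\}.
$$

For large $\lambda$, this gives $V_{\rm ATT}>V_{\rm pair}$. ∎

*Proof of Theorem 6.* Under the null, $\tau_{\mathcal M}=0$ and $\hat v:=m^{-1}\sum R_{ij}^2\to V_{\rm pair}>0$. Also $m^{-1}\sum|R_{ij}|^3=O_P(1)$. As in Jin (2026), we apply the Berry–Esseen inequality to the random signs. It bounds the Kolmogorov distance between the standardized sign sum and $N(0,1)$ by $C\sum|R_{ij}|^3/(\sum R_{ij}^2)^{3/2}=o_P(1)$. Hence

$$
p_n=2\Phi\big(-\sqrt{m/\hat v}\,|\hat\tau|\big)+o_P(1).\tag{C.2}
$$

Now apply Theorem 4, with $V_{\mathcal M}=V_{\rm pair}-\pi^{-1}c_0^\top\mathcal I^{-1}c_0$. ∎

*Proof of Proposition 7.* Suppose $\delta\to0$. Here $\mu_z^\circ=0$ and $\tau=0$, so (C.1) shows that $\hat V$, $\hat V_{\mathcal M}$, and $\hat v$ all tend to $2$. Equation (C.2) remains valid. Given the design, $\sqrt m\,\hat\tau$ is exactly $N(a_n,2)$, where

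$$
\sqrt m\,a_n=\sum_iA_iS_{\theta_0,i}=D_n-(\hat\theta-\theta_0)^\top\sum_iA_i\bar X_i=D_n+o_P(\sqrt n).
$$

The last equality uses Lemma A.7(b). Each rejection probability is therefore $\mathbb E\,\varrho(a_n)+o(1)$, where $\varrho(a)=\mathbb P\{|N(a,2)|>\sqrt2\,z_{1-\alpha/2}\}$. This function is continuous and strictly increasing in $|a|$, from $\alpha$ to one. The three claims follow from Theorem 3.

For any caliper, $D_n=m\hat\tau+O_P(\sqrt n)$. Suppose $\hat\tau$ were consistent for each of a sequence of fixed calipers $\delta^{(j)}\downarrow0$. Then $D_n=o_P(n)$ for each $j$. Taking $\delta_n=\delta^{(j_n)}$, with $j_n\to\infty$ slowly enough, would give both $\sqrt n\,\delta_n^\kappa\to\infty$ and $D_n=o_P(n\delta_n^\kappa)$. This contradicts Theorem 3. ∎

## D An auxiliary lemma

**Lemma D.1.** *Suppose $X$ has a positive Lipschitz density $p$ on $[0,1]^d$, with $d\ge2$, and all slopes in $\theta_0$ are nonzero. Then $f_\theta(s)$ is jointly continuous for $\theta$ near $\theta_0$, and is positive in the interior of its support. For Lipschitz $g$, the functions $g_\theta$ can be chosen uniformly Lipschitz and of uniformly bounded total variation.*

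*Proof.* Let $x_\theta(s,v)$ be the point with score $s$ and last $d-1$ coordinates $v$. Then

$$
g_\theta(s)f_\theta(s)=|\theta^{(1)}|^{-1}\int(gp)\{x_\theta(s,v)\}\,1\{x_\theta(s,v)\in[0,1]^d\}\,dv .
$$

The domain of integration is the intersection of $[0,1]^{d-1}$ with a slab. Since $\theta_V\ne0$, the faces of the slab move at bounded speed with $(\theta,s)$. The integral is therefore Lipschitz in $(\theta,s)$. Taking $g=1$ gives the claims about $f_\theta$. Division shows that $g_\theta$ is uniformly Lipschitz away from the two endpoints of the support.

Within a fixed distance of an endpoint $s_0$, the section $\{x\in[0,1]^d:\theta^\top\bar x=s\}$ is a vertex of the cube plus $|s-s_0|$ times a bounded simplex that does not depend on $s$. There, $g_\theta(s)$ is the ratio of the averages of $gp$ and $p$ over this set. Both averages are uniformly Lipschitz in $s$, and the second is bounded below. Extending $g_\theta$ by constants outside the support completes the proof. ∎
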